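\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{Teo}{Theorem}
\newtheorem*{Kal}{Kalton's theorem}
\newtheorem{lem}{Lemma}
\newtheorem{car}{Corollary}
\newtheorem{defin}{Definition}

\begin{document}

\title{{\large\bf Uniqueness and non-uniqueness of symmetric structure in disjointly homogeneous spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study whether a disjointly homogeneous (DH) symmetric space on $[0,1]$ can be isomorphic to a different symmetric space. We prove that a DH space with this property and with fundamental function equivalent to $\varphi$ exists if and only if $\varphi$ has positive lower dilation index and $\varphi(t)/\sqrt t$ is almost decreasing and unbounded. One reflexive Banach space $Z$ serves for all such $\varphi$: it is isomorphic to continuum many different $2$-DH symmetric spaces with each of these fundamental functions. Every strictly singular operator on $Z$ is compact. On the other hand, a DH symmetric space, separable or not, has a unique symmetric structure if it is not $2$-DH, or is uniformly DH, or has a DH dual, or is not contained in $L_2$.
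\end{abstract}

\section{Introduction}

A Banach lattice is {\it disjointly homogeneous} (DH) if any two normalized disjoint sequences in it have equivalent subsequences. It is {\it uniformly DH} if the equivalence constant can be chosen independently of the sequences. It is {\it $p$-DH} if every normalized disjoint sequence has a subsequence equivalent to the unit vector basis of $l_p$ (of $c_0$ for $p=\infty$). These classes come from \cite{FTT,FHSTT}. They were used in \cite{FHST,HST} to extend Milman's theorem on strictly singular operators in $L_p$, and to find lattices on which all strictly singular operators are compact; see the survey \cite{FHT}. There are many DH symmetric spaces \cite{A15}, and they need not be uniformly DH or have DH duals \cite{A19,A20}.

Disjoint homogeneity is defined through the order, so it is natural to ask how much of a DH symmetric space is determined by the underlying Banach space. After a partial result in \cite{HST}, Astashkin \cite{A18} deduced from a theorem of Kalton \cite{K} that, for finite $p$, the $p$-DH property passes to isomorphic symmetric spaces on $[0,1]$. This leaves open whether two such isomorphic spaces can be different at all. That is the problem of {\it uniqueness of symmetric structure}, whose systematic study began with Johnson, Maurey, Schechtman and Tzafriri \cite{JMST}. They proved uniqueness for large classes of spaces and showed that it fails for universal spaces of Pe{\l}czy\'nski's type (see also \cite[\S\,2.g]{LT}). These are the only separable counterexamples on $[0,1]$ that we know from the literature. They contain complemented copies of $l_p$ for a whole interval of $p$ and are not DH.

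In this paper we find exactly the fundamental functions for which uniqueness can fail in the class of DH spaces. Call a quasi-concave function $\varphi$ {\it admissible} if its lower dilation index $\gamma_\varphi$ is positive and, for some $C$,
\begin{equation}\label{adm}
\frac{\varphi(t)}{\sqrt t}\le C\,\frac{\varphi(s)}{\sqrt s}\quad(0<s\le t\le1),\qquad \lim_{t\to0}\frac{\varphi(t)}{\sqrt t}=\infty .
\end{equation}
Examples are $t^{1/p}$, $2<p<\infty$, and quasi-concave functions equivalent to $t^{1/2}\log^\alpha(e/t)$, $\alpha>0$. In Theorem~\ref{T1} we construct a single reflexive space $Z$ which, for every admissible $\varphi$, is isomorphic to continuum many different $2$-DH symmetric spaces with fundamental function equivalent to $\varphi$. Every normalized weakly null sequence in $Z$ has a subsequence equivalent to the unit vector basis of $l_2$. Thus uniqueness can fail in a space that is hereditarily $l_2$ and on which strictly singular operators are compact. There are also $2$-convex and $r$-concave examples for every $r>2$.

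Theorem~\ref{T2} gives the converse. A DH symmetric space without a unique symmetric structure must be $2$-DH, must lie in $L_2$, and must have an admissible fundamental function. It cannot be uniformly DH, and its dual cannot be DH. For separable spaces the first of these conclusions follows quickly from Kalton's theorem, and we obtain the others by studying sums of independent functions. Kalton's theorem does not cover non-separable DH spaces, such as the exponential Orlicz spaces. For these we prove a property of Dunford--Pettis type for the quotient by the separable part, which allows us to pass to K\"othe duals. In particular, the invariance theorem of \cite{A18} extends to $p=\infty$ and to general DH spaces.

\section{Preliminaries}

Our references are \cite{LT,KPS} for symmetric spaces, \cite{AB} for Banach lattices and \cite{AK} for bases. Scalars are real and $m$ is Lebesgue measure.

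A {\it symmetric space} is a Banach ideal space $X$ of measurable functions on $[0,1]$ such that membership in $X$ and the norm depend only on the distribution of the modulus. As in \cite{LT}, we always assume that $X$ is separable or has the {\it Fatou property}: if $0\le x_n\uparrow x$ and $\sup\|x_n\|<\infty$, then $x\in X$ and $\|x_n\|\to\|x\|$. We write $X=Y$ if the two spaces consist of the same functions; their norms are then equivalent. The space $Y$ has a {\it unique symmetric structure} if $X=Y$ for every symmetric space $X$ isomorphic to $Y$.

The fundamental function $\phi_X(t)=\|\chi_{[0,t]}\|_X$ is quasi-concave, that is, $\phi_X(t)$ and $t/\phi_X(t)$ are non-decreasing. For a quasi-concave $\varphi$, the index $\gamma_\varphi$ is the supremum of those $\theta$ for which $\varphi(st)\le C_\theta s^\theta\varphi(t)$, $0<s,t\le1$. The K\"othe dual of $X$ is denoted by $X'$, and $\phi_{X'}(t)=t/\phi_X(t)$. The closure of $L_\infty$ in $X$ is denoted by $X_0$. If $X\ne L_\infty$, then $\phi_X(0+)=0$, the space $X_0$ is separable, and $(X_0)^*=X'$. Either $X=X''$ or $X=(X'')_0$. A non-separable symmetric space contains a lattice copy of $l_\infty$ \cite[Proposition~1.a.7]{LT}. Every symmetric space is isomorphic to its square, and conditional expectations are contractions on it.

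Let $\{h_n\}$ be the Haar system and $\{r_n\}$ the Rademacher system. The Haar system is a basis of every separable $X$. It is unconditional if and only if the Boyd indices of $X$ are non-trivial \cite[Theorem~2.c.6]{LT}. In that case $L_r\subset X$ for some $r<\infty$, and
\begin{equation}\label{square}
\Big\|\sum a_nh_n\Big\|_X\asymp\Big\|\Big(\sum a_n^2h_n^2\Big)^{1/2}\Big\|_X
\end{equation}
(see \cite[\S\S\,2.b--2.d]{LT} and \cite{JS}). Here $\asymp$ denotes a two-sided estimate with constants independent of the arguments. We use the following result \cite[Theorem~7.4]{K}; see also \cite[Theorem~5.7]{Tz}.

\begin{Kal}
Let $X$ and $Y$ be separable symmetric spaces, and let $X$ be isomorphic to a complemented subspace of $Y$. Then $X=Y$, or $X=L_2$, or the Haar basis of $X$ is equivalent to a disjoint sequence in $Y$.
\end{Kal}

An {\it $l_p$-sequence} is a sequence equivalent to the unit vector basis of $l_p$, and similarly for $c_0$. For a Banach lattice $E$, let $S_+(E)$ be the set of positive elements of norm one. The lattice $E$ has the {\it positive Schur property} if every weakly null sequence of positive elements is norm null. In this paper $q$-concavity always means $q$-concavity with constant one:
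$(\sum\|x_j\|^q)^{1/q}\le\|(\sum|x_j|^q)^{1/q}\|$.

For $1<q<\infty$, $q'=q/(q-1)$ and $0<s\le1$, let $G_{q,s}$ be the space $L_1$ normed by the Peetre functional
$$
K_q(s,f)=\inf\{\|g\|_1+s\|h\|_q:\ f=g+h\}.
$$
This symmetric norm is equivalent to the $L_1$-norm, so $G_{q,s}$ has the positive Schur property. Its dual norm $\max(\|\cdot\|_\infty,s^{-1}\|\cdot\|_{q'})$ is $q'$-convex with constant one, so $G_{q,s}$ is $q$-concave. By H\"older's inequality,
\begin{equation}\label{Kchi}
K_q(s,\chi_A)=\min\big(m(A),\,s\,m(A)^{1/q}\big).
\end{equation}

\section{$2$-DH symmetric spaces which are isomorphic but different}

The construction iterates the following operation.

\begin{defin}
Let $E,G_1,G_2,\dots$ be Banach lattices and let $u_i\in S_+(E)$. We denote by $(\sum G_i)_{\{u_i\}}$ the completion of the lattice of finitely supported sequences $f=(f_i)$, $f_i\in G_i$, in the norm
$$
\|f\|=\Big\|\sum_i\|f_i\|_{G_i}u_i\Big\|_E .
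$$
\end{defin}

The vectors $u_i$ need not be disjoint or distinct. For $E=\mathbb R$ we get the $l_1$-sum. The coordinate maps are contractions, and every element is the limit of its finite truncations.

\begin{lem}\label{L1}
If $E$ and all $G_i$ have the positive Schur property, then so does $(\sum G_i)_{\{u_i\}}$. The same holds for $q$-concavity.
\end{lem}

\begin{proof}
Let $f^n\ge0$ and $\|f^n\|=1$. We must show that $\{f^n\}$ is not weakly null. If $\|f_i^n\|\not\to0$ for some $i$, this follows from the hypothesis on $G_i$. Otherwise, after passing to a subsequence, there are disjoint finite sets $B_n$ such that the positive vectors $y_n=\sum_{i\in B_n}\|f^n_i\|u_i$ have norm at least $1/2$. Choose a positive $\xi\in E^*$ with $\limsup\xi(y_n)>0$. For $i\in B_n$ choose $\eta_i\in G_i^*$ positive, of norm at most one, with $\eta_i(f_i^n)=\|f_i^n\|$. Put $\eta_i=0$ for all other $i$. Then $\eta(f)=\sum_i\xi(u_i)\eta_i(f_i)$ is a positive functional of norm at most $\|\xi\|$, and $\eta(f^n)\ge\xi(y_n)$.

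For the second assertion apply, in this order, the $q$-concavity of $E$, Minkowski's inequality and the $q$-concavity of the $G_i$:
\begin{align*}
\Big(\sum_j\|f^j\|^q\Big)^{1/q}&\le\Big\|\Big(\sum_j\Big(\sum_i\|f_i^j\|u_i\Big)^q\Big)^{1/q}\Big\|_E\\
&\le\Big\|\sum_i\Big(\sum_j\|f_i^j\|^q\Big)^{1/q}u_i\Big\|_E\le\Big\|\Big(\sum_j|f^j|^q\Big)^{1/q}\Big\|.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{L2}
Let $v_k,v_k'$ be positive elements of a Banach lattice with $\|v_k-v_k'\|\le2^{-k-1}\|v_k\|$, $k=1,2,\dots$ If $a_k\ge0$ and $\sum a_k\|v_k\|<\infty$, then
$$
\frac12\Big\|\sum a_kv_k\Big\|\le\Big\|\sum a_kv_k'\Big\|\le\frac32\Big\|\sum a_kv_k\Big\|.
$$
\end{lem}

\begin{proof}
By positivity, $a_j\|v_j\|\le\|\sum a_kv_k\|$ for every $j$. Now use the triangle inequality.
\end{proof}

\begin{Teo}\label{T1}
There is a reflexive Banach space $Z$ with an unconditional basis which has the following properties.

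(i) Every normalized weakly null sequence in $Z$ has an $l_2$-subsequence.

(ii) For every admissible $\varphi$ there are continuum many pairwise different $2$-DH symmetric spaces $X$ with $\phi_X\asymp\varphi$, all isomorphic to $Z$.

Moreover, for every $2<r<\infty$ there is a space $Z_r$ with a $2$-convex and $r$-concave unconditional basis which satisfies (i), and satisfies (ii) for all admissible $\varphi$ with $\gamma_\varphi>1/r$.
\end{Teo}

As in \cite{JMST}, we place a sequence space on a sparse set of scales of a $K$-functional and finish with the decomposition method. The use of dense sequences goes back to the work of Pe{\l}czy\'nski \cite{P} and Schechtman \cite{S} on universal bases. The new ingredient is the lattice $F$ of Step~1. It has the positive Schur property, yet it contains the $2$-concavifications of all the symmetric spaces that we build from it.

\begin{proof}
To construct $Z$, put $\mathcal Q=\{2,3,\dots\}$. To construct $Z_r$, put $\mathcal Q=\{r/2\}$. We write $Z$ in both cases. The proof has five steps.

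{\it Step 1. The lattice $F$ and the space $Z$.} Let $\mathcal G$ be the countable family of the spaces $G_{q,s}$ with $q\in\mathcal Q$ and $s=2^{-j}$, $j\ge0$. Put $F_0=\mathbb R$. Given a separable lattice $F_l$, fix a countable dense subset $D_l$ of $S_+(F_l)$. Let $(G_i^l,u_i^l)$, $i=1,2,\dots$, list $\mathcal G\times D_l$ so that every pair occurs infinitely often. Define
$$
F_{l+1}=\Big(\sum_iG_i^l\Big)_{\{u_i^l\}},\qquad F=\Big(\sum_{l=0}^\infty F_l\Big)_{l_1}.
$$
By Lemma~\ref{L1}, the separable lattice $F$ has the positive Schur property.

Let $\{u_n\}$ list a countable dense subset of $S_+(F)$, again with each element occurring infinitely often. Let $Z$ be the $2$-convexification of $(\sum\mathbb R)_{\{u_n\}}$. Its unit vectors $e_n$ form a $1$-unconditional basis, and
$$
\Big\|\sum a_ne_n\Big\|_Z=\Big\|\sum a_n^2u_n\Big\|_F^{1/2}.
$$
This basis is $2$-convex. If $\mathcal Q=\{r/2\}$, it is $r$-concave by Lemma~\ref{L1}. The list $\{u_n\}$ splits into two lists each of which is a permutation of it, so $Z$ is isomorphic to $Z\oplus Z$.

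Let $z_j=\sum_nb_{jn}e_n$ be a normalized block basis, and put $y_j=\sum_nb_{jn}^2u_n\in S_+(F)$. After passing to a subsequence, there are $\xi\in S_+(F^*)$ and $\delta>0$ with $\xi(y_j)\ge\delta$ for all $j$. Hence
$$
\delta\sum a_j^2\le\Big\|\sum a_j^2y_j\Big\|_F=\Big\|\sum a_jz_j\Big\|_Z^2\le\sum a_j^2 .
$$
Thus every normalized block basis has an $l_2$-subsequence. James's theorem shows that $Z$ is reflexive, and the Bessaga--Pe{\l}czy\'nski selection principle gives (i).

{\it Step 2. Discretization of $\varphi$.} Let $\varphi$ be admissible, and fix $q\in\mathcal Q$ with $\gamma_\varphi>1/(2q)$. Define $\omega_0$ on $(0,1]$ by $\varphi(t)^2=t^{1/q}\omega_0(t^{1/q'})$. By the choice of $q$ and by \eqref{adm}, both $\omega_0(\tau)$ and $\tau/\omega_0(\tau)$ are non-decreasing up to a constant factor and tend to zero as $\tau\to0$. Therefore
$$
\omega(\tau)=\sup_{0<\nu\le1}\omega_0(\nu)\min(1,\tau/\nu)
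$$
is a quasi-concave, hence continuous, function equivalent to $\omega_0$. Put $\psi(t)=t^{1/q}\omega(t^{1/q'})$, so that $\psi\asymp\varphi^2$.

We use the standard discretization of a quasi-concave function (see \cite{BK}). Let $\tau_1=1$, and let $\tau_{k+1}$ be the largest number satisfying
\begin{equation}\label{disc}
\omega(\tau_{k+1})\le\frac12\,\omega(\tau_k),\qquad\frac{\tau_{k+1}}{\omega(\tau_{k+1})}\le\frac12\,\frac{\tau_k}{\omega(\tau_k)} .
\end{equation}
At least one of these inequalities is an equality, and $\tau_{k+1}\le\tau_k/4$. Put
$$
t_k=\tau_k^{q'},\qquad N_k(f)=\frac{\omega(\tau_k)}{\tau_k}K_q(\tau_k,f).
$$
If $m(A)=t=\tau^{q'}$, then \eqref{Kchi} gives
$$
\frac{N_k(\chi_A)}{\psi(t)}=\frac{\omega(\tau_k)}{\omega(\tau)}\min\Big(1,\frac{\tau}{\tau_k}\Big).
$$
Let $\tau_{j+1}\le\tau\le\tau_j$. By \eqref{disc}, this ratio is at most $2^{k-j}$ for $k\le j$, and at most $2^{j+1-k}$ for $k\ge j+1$. It is at least $1/2$ for $k=j+1$ if the first relation in \eqref{disc} (with index $j$) is an equality, and for $k=j$ if the second one is. Consequently,
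\begin{equation}\label{N1}
\tfrac12\psi(t)\le\sup_kN_k(\chi_A)\le\sum_kN_k(\chi_A)\le4\psi(t).
\end{equation}
For $m(A)=t_j$ the same formula gives
\begin{equation}\label{N2}
N_j(\chi_A)=\psi(t_j),\qquad N_k(\chi_A)\le2^{-|k-j|}\psi(t_j).
\end{equation}

{\it Step 3. Symmetric spaces in which $Z$ is complemented.} Partition $\mathbb N$ into the intervals $I_n=\{k:\,n^2\le k<(n+1)^2\}$, with midpoints $k_n=n^2+n$. Let $w=\{w_n\}\subset S_+(F)$ be any sequence with $w_{2n}=u_n$, and put $v_k=w_n$ for $k\in I_n$. For $f\in L_1$ set
$$
\|f\|_w=\sup_j\Big\|\sum_{k\le j}N_k(f)v_k\Big\|_F .
$$
This is an increasing limit of equivalent symmetric norms on $L_1$, so the functions on which it is finite form a symmetric space with the Fatou property. For bounded $f$ the series $\sum_kN_k(f)v_k$ converges absolutely by \eqref{N1}, and $\|f\|_w$ is the norm of its sum.

Let $X_w$ be the closure of $L_\infty$ in the $2$-convexification of this space; thus $\|x\|_{X_w}=\|x^2\|_w^{1/2}$. By \eqref{N1}, $\psi/2\le\phi_{X_w}^2\le4\psi$. Hence $X_w$ is a separable symmetric space with $\phi_{X_w}\asymp\varphi$. The dilation $f(t)\mapsto f(t/\lambda)$ has norm at most $\max(\lambda,\lambda^{1/q})$ with respect to each $N_k$. Its norm on $X_w$ is therefore at most $\max(\lambda^{1/2},\lambda^{1/(2q)})$, and the Boyd indices of $X_w$ are non-trivial.

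Since $\sum_nt_{k_n}\le\sum_{k\ge2}\tau_k<1$, there are disjoint sets $A_n$ with $m(A_n)=t_{k_n}$. Put $d_n=\psi(t_{k_n})^{-1/2}\chi_{A_n}$. These functions do not depend on $w$. For a finite sum $x=\sum a_nd_n$, relations \eqref{N2} give, in the order of $F$,
$$
\sum_na_n^2w_n\le\sum_kN_k(x^2)v_k\le3\sum_na_n^2w_n+\sum_na_n^2\sum_{k\notin I_n}2^{-|k-k_n|}v_k .
$$
The last term has norm at most $\sum_n2^{1-n}a_n^2\le2\max_na_n^2\le2\|\sum a_n^2w_n\|_F$. Therefore
\begin{equation}\label{dn}
\Big\|\sum a_n^2w_n\Big\|_F\le\Big\|\sum a_nd_n\Big\|_{X_w}^2\le5\Big\|\sum a_n^2w_n\Big\|_F .
\end{equation}
In particular, $\{d_{2n}\}$ is equivalent to the basis of $Z$. Its closed span is complemented in $X_w$ by the averaging projection.

{\it Step 4. $X_w$ is complemented in $Z$.} We construct a positive linear map $J:L_\infty\to F$ such that
\begin{equation}\label{J}
\tfrac12\|f\|_w\le\|Jf\|_F\le3\|f\|_w .
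\end{equation}
Write $v_k=(v_k^l)_{l\ge0}$ with $v_k^l\in F_l$. Let $s_k$ be the integer power of $2$ with $\tau_k\le s_k<2\tau_k$. Fix $l$. For those $k$ with $v_k^l\ne0$, choose distinct indices $i(k)$ such that
$$
G^l_{i(k)}=G_{q,s_k},\qquad\big\|u^l_{i(k)}-v_k^l/\|v_k^l\|\big\|\le2^{-k-1}.
$$
For $f\in L_\infty$, let $J_lf\in F_{l+1}$ have the coordinate $\|v_k^l\|\,\omega(\tau_k)\tau_k^{-1}f$ at the place $i(k)$, and zero at all other places. The norm of this coordinate lies between $\|v_k^l\|N_k(f)$ and $2\|v_k^l\|N_k(f)$. So $J_lf$ is well defined, and Lemma~\ref{L2} yields
$$
\frac12\Big\|\sum_kN_k(f)v_k^l\Big\|_{F_l}\le\|J_lf\|_{F_{l+1}}\le3\Big\|\sum_kN_k(f)v_k^l\Big\|_{F_l}.
$$
Summing over $l$, we obtain \eqref{J} for $Jf=(0,J_0f,J_1f,\dots)$.

Put $c_n=\|J(h_n^2)\|_F>0$. Choose distinct indices $j_n$ with $\|J(h_n^2)-c_nu_{j_n}\|\le2^{-n-1}c_n$, $n=1,2,\dots$ By \eqref{square}, \eqref{J} and Lemma~\ref{L2}, for finite sums we have
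\begin{align*}
\Big\|\sum a_nh_n\Big\|_{X_w}^2&\asymp\Big\|\sum a_n^2h_n^2\Big\|_w\asymp\Big\|\sum a_n^2J(h_n^2)\Big\|_F\\
&\asymp\Big\|\sum a_n^2c_nu_{j_n}\Big\|_F=\Big\|\sum a_nc_n^{1/2}e_{j_n}\Big\|_Z^2 .
\end{align*}
Thus $X_w$ is isomorphic to the complemented subspace $[e_{j_n}]$ of $Z$.

Each of $X_w$ and $Z$ is isomorphic to its own square and to a complemented subspace of the other. By Pe{\l}czy\'nski's decomposition method they are isomorphic. In particular $X_w$ is reflexive, so its normalized disjoint sequences are weakly null. By (i), $X_w$ is $2$-DH.

{\it Step 5. Continuum many of the spaces $X_w$ are different.} Given $N$, take $s=2^{-j}\le N^{-1/q'}$. Split $[0,1]$ into $N$ equal intervals and normalize their characteristic functions in $G_{q,s}$. By \eqref{Kchi}, their sum has norm $N^{1/q}$. Since $G_{q,s}$ is a sublattice of $F_1$, we obtain $N$ elements of $S_+(F)$ whose sum has norm $N^{1/q}$.

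Partition the odd positive integers into sets $O_N$ with $|O_N|=N$. For $M\subset\mathbb N$ define $w=w(M)$ as follows. If $N\in M$, let $w_n$, $n\in O_N$, be the elements just found. If $N\notin M$, let them all equal $u_1$. By \eqref{dn}, the squared norm of $\sum_{n\in O_N}d_n$ in $X_{w(M)}$ is at most $5N^{1/q}$ for $N\in M$, and at least $N$ for $N\notin M$. Hence $X_{w(M)}\ne X_{w(M')}$ whenever the symmetric difference of $M$ and $M'$ is infinite. There are continuum many sets with pairwise infinite symmetric differences, which proves (ii).
\end{proof}

\begin{car}\label{C1}
There is a superreflexive symmetric space which is isomorphic to continuum many different symmetric spaces, which contains $l_2$ in each of its closed infinite-dimensional subspaces, and on which every strictly singular operator is compact.
\end{car}

\begin{proof}
Take a symmetric space isomorphic to $Z_r$. It is superreflexive by \cite[Theorem~1.f.1]{LT}, and the assertion about subspaces follows from (i). If an operator $T$ is not compact, there is a normalized weakly null sequence $\{x_n\}$ with $\inf\|Tx_n\|>0$. By (i) we may assume that both $\{x_n\}$ and $\{Tx_n\}$ are $l_2$-sequences. So $T$ is not strictly singular.
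\end{proof}

\section{Restrictions on DH spaces with more than one symmetric structure}

\begin{Teo}\label{T2}
Let $Y$ be a DH symmetric space, and let $X$ be a symmetric space isomorphic to a complemented subspace of $Y$. If $X$ is different from $Y$, $L_2$ and $L_\infty$, then:

(i) $Y$ is $2$-DH but not uniformly DH;

(ii) $X$ is reflexive and $2$-DH, $X\subset L_2$, and $\phi_X$ is admissible.
\end{Teo}

We need two lemmas for the non-separable case. In both of them $Y\ne L_\infty$ is an $\infty$-DH symmetric space with the Fatou property. We write $d(y)$ for the distance from $y$ to $Y_0$; this is a lattice seminorm. The annihilator $Y_0^\perp$ is a band in $Y^*$.

\begin{lem}\label{L3}
There is a constant $C$ such that every sequence $\{y_n\}$ in the unit ball of $Y$ has a subsequence with
$$
\sup_jd\big(|y_{n_1}|\vee\dots\vee|y_{n_j}|\big)\le C .
$$
\end{lem}

\begin{proof}
We first find a subsequence for which the supremum is finite. We may assume $y_n\ge0$. Let $B_1,B_2,\dots$ be all the non-empty finite subsets of $\mathbb N$, and put $z_j=\max_{n\in B_j}y_n$ and $y=\sum2^{-n}y_n$. Each $z_j$ is bounded on each set $\{y\le a\}$, so $\|z_j\chi_{\{y>a\}}\|\ge d(z_j)$. By the Fatou property we can choose $0<a_1<a_2<\dots$ such that the disjoint sets $D_j=\{a_j<y\le a_{j+1}\}$ satisfy $\|z_j\chi_{D_j}\|\ge d(z_j)/2$.

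Partition $D_j$ into sets $D_{j,n}$, $n\in B_j$, with $z_j=y_n$ on $D_{j,n}$. The functions
$$
x_n=y_n\sum_{j:\,n\in B_j}\chi_{D_{j,n}}
$$
are disjoint and have norm at most one. Some subsequence of $\{x_n\}$ is either absolutely summable or a $c_0$-sequence. Hence there is an infinite set $M$ such that the finite sums of the $x_n$, $n\in M$, are bounded in norm. Since $\sum_{n\in B_j}x_n\ge z_j\chi_{D_j}$, the numbers $d(z_j)$ with $B_j\subset M$ are bounded.

Now suppose that no common constant exists. Then for each $k$ there is a sequence $\{y_n^k\}_n$ in the unit ball such that the supremum exceeds $4^k$ for all of its subsequences. For $y_n=\sum_k2^{-k}|y_n^k|$ the supremum is then infinite for every subsequence, a contradiction.
\end{proof}

\begin{lem}\label{L4}
Let $\{y_n\}$ be a bounded sequence in $Y$ such that
$$
\varepsilon_N:=\sup_{|B|=N}\Big\|\frac1N\sum_{n\in B}y_n\Big\|\to0 .
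$$
Then $\xi_n(y_n)\to0$ for every weakly null sequence $\{\xi_n\}$ in $Y_0^\perp$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{abs}
\rho(|y_n|)\to0\quad\mbox{for every positive }\rho\in Y_0^\perp .
\end{equation}
Suppose that this fails for some $\rho$ of norm one. By Kakutani's representation theorem, there is a lattice homomorphism $y\mapsto\hat y$ from the sublattice generated by the $y_n$ into a separable space $L_1(\mu)$, with $\mu$ a probability measure, such that $\int\hat y\,d\mu=\rho(y)$. As $\varepsilon_N\to0$, the sequence $\{\hat y_n\}$ is weakly null. So it is uniformly integrable and its integrals tend to zero, while its norms do not. Passing to a subsequence, we find $\eta>0$ such that the sets $E_n=\{\hat y_n>\eta\}$ have measure at least $\eta$, and $\chi_{E_n}$ converges weak$^*$ in $L_\infty(\mu)$ to a function $p$. Then $\mu\{p>0\}\ge\int p\,d\mu\ge\eta$.

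Fix $N$. The function $p^N$ is the iterated weak$^*$ limit of the products $\chi_{E_{n_1}}\cdots\chi_{E_{n_N}}$, $n_1<\dots<n_N$. The weak$^*$ topology is metrizable on bounded sets. Hence there are $N$-element sets $B_j$ such that the characteristic functions of $H_j=\bigcap_{n\in B_j}E_n$ converge weak$^*$ to $p^N$. The averages $s_j=N^{-1}\sum_{n\in B_j}y_n$ have norm at most $\varepsilon_N$, and $\hat s_j>\eta$ on $H_j$.

Since $\rho(|y|)\le d(y)$, Lemma~\ref{L3} allows us to pass to a subsequence for which $h=\sup_j|\hat s_j|$ satisfies $\int h\,d\mu\le C\varepsilon_N$. The set $\{h\le\eta\}$ is disjoint from every $H_j$, so $p=0$ almost everywhere on it. Therefore
$$
\eta^2\le\eta\,\mu\{p>0\}\le\int h\,d\mu\le C\varepsilon_N .
$$
This is false for large $N$, which proves \eqref{abs}.

Suppose now that $|\xi_n(y_n)|\ge\delta>0$ along a subsequence. By Lemma~\ref{L3} we may assume that this holds for all $n$ and that the numbers $d(|y_1|\vee\dots\vee|y_n|)$ are bounded. Then
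$$
z(\xi)=\lim_n\xi(|y_1|\vee\dots\vee|y_n|)
$$
is a positive bounded functional on $Y_0^\perp$. The completion of $Y_0^\perp$ in the seminorm $z(|\xi|)$ is an abstract $L_1$-space, in which $\{\xi_n\}$ is weakly null. By the Dunford--Pettis criterion and density, there is a positive $\rho\in Y_0^\perp$ with $z((|\xi_n|-\rho)^+)\le\delta/2$ for all $n$. It follows that $|\xi_n(y_n)|\le\rho(|y_n|)+\delta/2$, which contradicts \eqref{abs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In Steps 1 and 2 we assume that $Y$ is separable. In Step~3 we show that this is the only possibility.

{\it Step 1.} By Kalton's theorem, the Haar basis of $X$ is equivalent to a disjoint sequence in $Y$. So it is unconditional, and $L_r\subset X$ for some $r<\infty$. By Khintchine's inequality, its block basis $\{r_n\}$ is an $l_2$-sequence in $X$. Thus $Y$ contains a disjoint $l_2$-sequence and, being DH, is $2$-DH.

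As in \cite{A18}, it follows that every normalized block basis of the Haar system has an $l_2$-subsequence in $X$. Hence $X$ is reflexive, and every normalized weakly null sequence in $X$ has an $l_2$-subsequence. In particular, $X$ is $2$-DH. If $Y$ is uniformly DH, these subsequences can all be chosen with the same equivalence constant.

{\it Step 2.} Let $\theta_1,\zeta_1,\theta_2,\zeta_2,\dots$ be independent random variables on $[0,1]$, where the $\theta_i$ are symmetric signs and the $\zeta_i$ are uniformly distributed on $[0,1]$. For $f\in X$ put $f_i=\theta_if(\zeta_i)$. If $f\ne0$, then $\{f_i\}$ is a basic sequence of constant norm in a reflexive space, so it is weakly null. All its subsequences have the same joint distribution. By Step~1, $\{f_i\}$ is therefore itself an $l_2$-sequence. The uniform boundedness principle gives a constant $C$ such that
\begin{equation}\label{iid}
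\Big\|\sum a_if_i\Big\|_X\le C\Big(\sum a_i^2\Big)^{1/2}\|f\|_X,\qquad f\in X.
\end{equation}
By Khintchine's inequality in $L_1$ and \eqref{iid},
$$
\Big\|\Big(\frac1n\sum_{i\le n}f_i^2\Big)^{1/2}\Big\|_1\le C_1\|f\|_X .
$$
The law of large numbers and Fatou's lemma yield $\|f\|_2\le C_1\|f\|_X$. Thus $X\subset L_2$.

If $Y$ were uniformly DH, there would be $c>0$ such that, for all bounded $f$ and all $n$,
$$
c\|f\|_X\le n^{-1/2}\Big\|\sum_{i\le n}f_i\Big\|_X\le C_2\Big\|\Big(\frac1n\sum_{i\le n}f_i^2\Big)^{1/2}\Big\|_r .
$$
The right-hand side tends to $C_2\|f\|_2$. This would give $X=L_2$, so (i) is proved.

Now take $f=\chi_{[0,1/N]}$. For $i\le N$ let $B_i$ be the set on which $f_i$ is the only non-zero function among $f_1,\dots,f_N$. These sets are disjoint, and $m(B_i)=N^{-1}(1-1/N)^{N-1}\ge1/(3N)$. Also $|\sum_{j\le N}a_jf_j|=|a_i|$ on $B_i$. Hence \eqref{iid} implies
\begin{equation}\label{step}
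\Big\|\sum_{i=1}^Na_i\chi_{((i-1)/N,\,i/N]}\Big\|_X\le3C\phi_X(1/N)\Big(\sum_{i=1}^Na_i^2\Big)^{1/2}.
\end{equation}
For $0<s\le t\le1$ put $N=\lceil1/s\rceil$ and $k=\lceil Nt\rceil$. Then $k\le N$ and $k\le4t/s$, so
$$
\phi_X(t)\le\phi_X(k/N)\le3C\sqrt k\,\phi_X(1/N)\le6C\sqrt{t/s}\;\phi_X(s).
$$
This is the first condition in \eqref{adm}. If the second one failed, the first would make $\phi_X(t)/\sqrt t$ bounded. Then \eqref{step} would give $\|g\|_X\le C_3\|g\|_2$ for all dyadic step functions $g$, and again $X=L_2$. Finally, $\gamma_{\phi_X}>0$ because the Boyd indices of $X$ are non-trivial. So $\phi_X$ is admissible, and the theorem is proved for separable $Y$.

{\it Step 3.} Suppose that $Y$ is not separable. Then it has the Fatou property. It contains a disjoint $c_0$-sequence, so it is $\infty$-DH. In particular $Y$ has no disjoint $l_1$-sequence, and therefore $Y^*$ contains no copy of $l_\infty$ \cite[Theorem~4.69]{AB}. Both $X'$ and $Y'$ embed in $Y^*$, so they are separable.

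Moreover, $Y'$ is $1$-DH. Indeed, let $\{g_n\}$ be a normalized disjoint sequence in $Y'$. Choose normalized $y_n\in Y$, supported in the support of $g_n$, with $\int g_ny_n\ge1/2$. Along a $c_0$-subsequence of $\{y_n\}$, the $g_n$ form an $l_1$-sequence.

We claim that {\it $X'$ is isomorphic to a complemented subspace of $Y'$}. Since $X\ne L_\infty$, restriction to $X_0$ defines a projection $R$ of $X^*$ onto $X'$. If $Y=L_\infty$, then $X'$ is isomorphic to a separable complemented subspace of the abstract $L_1$-space $Y^*$, and hence to a complemented subspace of $L_1=Y'$.

Let $Y\ne L_\infty$, and let $P$ be the analogous projection of $Y^*$ onto $Y'$. Its kernel is $Y_0^\perp$. Choose $T:X\to Y$ and $S:Y\to X$ with $ST=I$. The identity on $X'$ is the sum of
$$
A=RT^*PS^*|_{X'}\qquad\mbox{and}\qquad B=RT^*(I-P)S^*|_{X'},
$$
and $A$ factors through $Y'$. For $f\in L_\infty$ and $g\in X'$ we have $\int f\,Bg=\big((I-P)S^*g\big)(Tf)$.

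Let $E\subset[0,1]$ be measurable. The sequence $\{\chi_Er_n\}$ is weakly null in $X'$, because $(X')^*=X''\subset L_1$. An average of $N$ distinct terms of this sequence is bounded by $1$ and has $L_2$-norm at most $N^{-1/2}$. Since $\phi_X(0+)=0$, the $X$-norms of these averages tend to zero uniformly as $N\to\infty$. Lemma~\ref{L4}, with $y_n=T(\chi_Er_n)$ and $\xi_n=(I-P)S^*(\chi_Er_n)$, now gives
\begin{equation}\label{diag}
\int\chi_Er_n\,B(\chi_Er_n)\to0 .
\end{equation}
For each fixed bounded $f$ we also have $\int f\,B(\chi_Er_n)\to0$ and $\int\chi_Er_n\,Bf\to0$.

Next we construct a copy of the Haar system on which $B$ is negligible, by a standard procedure going back to \cite{LP}. Normalize $X$ by $\phi_X(1)=1$, so that $\|g\|_1\le\|g\|_{X'}\le\|g\|_\infty$. Define inductively
$$
E_1=[0,1],\quad g_j=\chi_{E_j}r_{n_j},\quad E_{2j}=\{g_j=1\},\quad E_{2j+1}=\{g_j=-1\}.
$$
By \eqref{diag} and the two limits following it, we can choose $n_1<n_2<\dots$ so that
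$$
\Big|\int g_i\,Bg_j\Big|\le2^{-i-j-1}m(E_i)m(E_j)\qquad\mbox{for all }i,j\ge1 .
$$
The sequence $\{g_j\}$ has the same joint distribution as the non-constant Haar functions. Let $H$ be its closed span in $X'$. Then $X'$ is isomorphic to $H\oplus\mathbb R$. The operator
$$
Qg=\sum_i\frac{1}{m(E_i)}\Big(\int gg_i\Big)g_i
$$
is a conditional expectation minus the mean, so it is a bounded projection of $X'$ onto $H$. For a finite sum $g=\sum a_jg_j$ we have $|a_j|\le\|g\|_{X'}/m(E_j)$. Hence
$$
\|QBg\|_{X'}\le\sum_{i,j}2^{-i-j-1}\|g\|_{X'}=\tfrac12\|g\|_{X'} .
$$
Thus $QA|_H=I-QB|_H$ is invertible on $H$, and the identity of $H$ factors through $Y'$. It follows that $X'$ is isomorphic to a complemented subspace of $Y'\oplus Y'$, which is isomorphic to $Y'$. The claim is proved.

Apply the separable case to $X'$ and $Y'$. As $Y'$ is not $2$-DH, we get $X'=L_2$ or $X'=Y'$. Therefore $X$ is one of $L_2$, $Y$ and $Y_0$, and the first two are excluded by hypothesis. The separable space $Y_0$ contains $c_0$, which is complemented in it by Sobczyk's theorem. But $c_0$ is not isomorphic to a complemented subspace of the dual space $Y=(Y')^*$. So $X\ne Y_0$ as well, and this contradiction finishes the proof.
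\end{proof}

\begin{car}\label{C2}
Let $Y$ be a DH symmetric space isomorphic to a symmetric space $X\ne Y$. Then both spaces are reflexive, $2$-DH, contained in $L_2$, and have admissible fundamental functions. Neither is uniformly DH, and neither has a DH dual.

In particular, the properties DH and $p$-DH, $1\le p\le\infty$, are isomorphic invariants of symmetric spaces on $[0,1]$.
\end{car}

\begin{proof}
By Theorem~\ref{T2}, $X$ is $L_2$, $L_\infty$ or $2$-DH. So $X$ is DH, and the theorem applies in both directions. Since $L_2$ and $L_\infty$ are not isomorphic, one of $X$, $Y$ differs from both of them. By part (i), the other one is not uniformly DH, so it too differs from $L_2$ and $L_\infty$. Hence (i) and (ii) hold for both spaces.

The duals $X'$ and $Y'$ are also isomorphic and different. If one of them, say $Y'$, were DH, then by what we have just proved both $\phi_Y(t)$ and $t/\phi_Y(t)$ would be admissible. This contradicts \eqref{adm}.
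\end{proof}

For example, let $M$ be an Orlicz function with $M(u/2)/M(u)\to0$ as $u\to\infty$. For a normalized disjoint sequence $\{y_n\}$ in $L_M$ we have $\int M(|y_n|/2)\to0$, so $L_M$ is $\infty$-DH. Thus the non-separable spaces ${\rm Exp}\,L^\alpha$, $\alpha>0$, have a unique symmetric structure.

Theorem~\ref{T1} and Corollary~\ref{C2} together give the characterization stated in the abstract.

\begin{car}\label{C3}
For a quasi-concave function $\varphi$ the following are equivalent:

(i) some DH symmetric space with fundamental function equivalent to $\varphi$ does not have a unique symmetric structure;

(ii) $\varphi$ is admissible;

(iii) the space $Z$ is isomorphic to continuum many different $2$-DH symmetric spaces with fundamental function equivalent to $\varphi$.
\end{car}

This characterizes fundamental functions rather than individual spaces. For $2<p<\infty$, the Lorentz space $L_{p,2}$ has an admissible fundamental function, but it is uniformly DH (see \cite{FHT}), so its symmetric structure is unique.

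\end{document}
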